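\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\pre}{{\sf pre}}
\newcommand{\affS}{\widetilde{\mathfrak S}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Reduced word prefixes: patterns and the hull inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count prefixes of reduced words by locating the factors that patterns force those words to contain. Gaetz and Gao conjectured that the number of prefixes is submultiplicative in every Coxeter group, which would extend Sidorenko's inequality for linear extensions. We determine how fast this number can grow for affine permutations that avoid a decreasing pattern, and we deduce that the conjecture is false. It fails already for two $321$-avoiding affine permutations of period $4$. We then find, for every irreducible affine Weyl group, the smallest exponent with which the conjectured inequality holds up to a constant. This exponent exceeds $1$ exactly when the group has rank at least $4$. Finally, we show that the inequality does hold up to a constant in every Coxeter group without an irreducible affine parabolic subgroup of rank at least $3$, and up to a factor of $4$ in type $D$.
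\end{abstract}

\maketitle

\section{Introduction}

A prefix of an element $w$ of a Coxeter group is an element represented by an initial segment of some reduced word for $w$. The prefixes form the interval below $w$ in the weak order, and we write $\pre(w)$ for their number. In the symmetric group $\mathfrak S_n$, this is the number of linear extensions of a poset of dimension at most two \cite{BW}. In these terms, a theorem of Sidorenko \cite{sidorenko} says that $\pre(x)\pre(y)\ge n!$ whenever $xy$ is the longest permutation.

Gaetz and Gao \cite{GG} recognized Sidorenko's theorem as a triangle inequality. They conjectured that
$$\pre(xy)\le\pre(x)\,\pre(y)$$
for all elements $x$ and $y$ of every Coxeter group, so that $\log\pre(u^{-1}v)$ would be an invariant metric on the group. They also proposed a stronger inequality for the convex hull of three elements. They proved both statements for the symmetric groups, the hyperoctahedral groups, and the right-angled Coxeter groups. Liu \cite{liu} later proved them for the irreducible affine groups of rank $3$. In the present work we disprove both statements, and we find the correct form of the inequality in every irreducible affine group. We know of no earlier counterexample.

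Patterns and factors are also linked in work of Tenner \cite{tenner rdpp, tenner rwm}. She showed that an occurrence of a pattern in a permutation can be turned, by length-reducing swaps, into an isolated factor of a reduced word, and that such factors yield enumerative inequalities. We consider decreasing patterns in affine permutations. When the $k$ entries of such a pattern move at very different speeds, the reduced words contain $k-1$ families of factors that can be interleaved at will. This gives a $(k-1)$-dimensional grid of prefixes. The lengths of decreasing patterns can multiply when two permutations are composed, whereas the conjecture allows the dimensions of these grids only to add.

Section~\ref{sec:definitions} contains our terminology and the precise conjecture. In Section~\ref{sec:patterns} we relate decreasing patterns to prefixes (Theorem~\ref{thm:patterns}) and give the counterexample (Theorem~\ref{thm:counterexample}). In Section~\ref{sec:affine} we pass to arbitrary irreducible affine groups and determine the best exponent in the inequality (Theorem~\ref{thm:exponent}). This shows that the conjecture fails in every Coxeter group that has an irreducible affine parabolic subgroup of rank at least $4$ (Corollary~\ref{cor:failure}), and it completes the classification in affine type (Corollary~\ref{cor:classification}). Section~\ref{sec:positive} goes in the other direction, proving the inequality up to a constant for a large class of groups (Theorems~\ref{thm:coarse} and~\ref{thm:type D}). We end with the cases that remain open.

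\section{Definitions and notation}\label{sec:definitions}

Throughout, $(W,S)$ is a Coxeter system of finite \emph{rank} $|S|$, with identity $e$ and length function $\ell$. The standard facts recalled in this section can be found in \cite{AB, BB, humphreys}.

The distance between two elements is $d(u,v)=\ell(u^{-1}v)$. Each reflection $t$ determines a \emph{wall}, which splits $W$ into the two \emph{half-spaces} $\{x:\ell(tx)>\ell(x)\}$ and $\{x:\ell(tx)<\ell(x)\}$. The number of walls separating $u$ from $v$ is $d(u,v)$. A word is reduced exactly when its path in the Cayley graph crosses no wall twice.

\begin{defn}
The \emph{convex hull} $\Conv(X)$ of a nonempty set $X\subseteq W$ is the intersection of all half-spaces containing $X$.
\end{defn}

The hull $\Conv(u,v)$ consists of the elements on shortest paths from $u$ to $v$. Therefore
$$|\Conv(u,v)|=\pre(u^{-1}v).$$

\begin{defn}[\cite{GG}]
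The group $W$ has the \emph{hull property} if
$$|\Conv(u,w)|\le|\Conv(u,v)|\cdot|\Conv(v,w)|$$
for all $u,v,w\in W$. It has the \emph{strong hull property} if the same is true with $|\Conv(u,v,w)|$ on the left side.
\end{defn}

Setting $x=u^{-1}v$ and $y=v^{-1}w$ turns the hull property into the inequality $\pre(xy)\le\pre(x)\pre(y)$.

\begin{conj}[Gaetz and Gao \cite{GG}]\label{conj:hull}
Every Coxeter group has the hull property, and indeed the strong hull property.
\end{conj}

\begin{ex}
The reduced words of $2413\in\mathfrak S_4$ are ${\sf 132}$ and ${\sf 312}$, so $\pre(2413)=5$. The square of this permutation is $4321$, and $\pre(4321)=24\le5\cdot5$.
\end{ex}

Most of our work takes place in affine groups. Let $\Phi$ be an irreducible crystallographic root system of rank $n$, whose roots we regard as linear functionals on a real vector space $V$. The hyperplanes $\alpha=k$, for $\alpha\in\Phi$ and $k\in\Z$, cut $V$ into \emph{alcoves}. The reflections in these hyperplanes generate the \emph{affine Weyl group} of $\Phi$, which has rank $n+1$. It contains the translation $t_\lambda$ for each $\lambda$ in the coroot lattice.

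We identify each group element $w$ with the image under $w$ of the fundamental alcove. The walls are then the hyperplanes above. Fix a point $p_e$ in the fundamental alcove and write $p_w=w(p_e)$. An alcove $y$ belongs to $\Conv(X)$ if and only if
\begin{equation}\label{eqn:hull}
\min_{x\in X}\lfloor\alpha(p_x)\rfloor\le\lfloor\alpha(p_y)\rfloor\le\max_{x\in X}\lfloor\alpha(p_x)\rfloor\quad\text{for all }\alpha\in\Phi.
\end{equation}

A simple system $\alpha_1,\ldots,\alpha_n$ gives coordinates on $V$. We write $\omega_1,\ldots,\omega_n$ for the dual basis, and we note that translation by each $\omega_i$ permutes the alcoves. Volume is measured in these coordinates, and does not depend on the simple system. All alcoves have the same volume, which we denote by $1/c$.

\begin{defn}
Given $\lambda\in V$, choose a simple system for which $\alpha_i(\lambda)\ge0$ for all $i$. The numbers $a_i=\alpha_i(\lambda)$ are the \emph{gaps} of $\lambda$.
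\end{defn}

In type $A_{m-1}$, the space $V$ consists of the vectors in $\R^m$ with sum $0$, and the roots are the differences of coordinates. The gaps of a vector are the consecutive differences of its sorted coordinates. The fundamental alcove is a standard simplex in the coordinates $\alpha_i$, so $c=(m-1)!$.

The affine Weyl group in this case is the group $\affS_m$ of \emph{affine permutations}. These are the bijections $w:\Z\to\Z$ with $w(i+m)=w(i)+m$ and $w(1)+\cdots+w(m)=\binom{m+1}{2}$. We record $w$ by its window $[w(1),\ldots,w(m)]$, and we can write
\begin{equation}\label{eqn:window}
w(i)=\sigma(i)+m\lambda_i\qquad(1\le i\le m)
\end{equation}
for a unique $\sigma\in\mathfrak S_m$ and a unique $\lambda\in\Z^m$ with sum $0$. The element $w$ acts on $V$ by translating by $\lambda$ and then permuting coordinates by $\sigma$.

\begin{defn}
An affine permutation $w$ \emph{contains} the pattern $k\cdots21$ if there are integers $i_1<\cdots<i_k$ with $w(i_1)>\cdots>w(i_k)$. Otherwise $w$ \emph{avoids} that pattern.
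\end{defn}

\begin{ex}\label{ex:translations}
The translation $t_\lambda$ has $\sigma=e$ in \eqref{eqn:window}. It is increasing on each set of positions that share a value of $\lambda_i$, because it shifts all of them by the same amount. Thus, if $\lambda$ has $k$ distinct coordinates, then $t_\lambda$ avoids $(k+1)\cdots21$.
\end{ex}

\section{Influence of patterns on prefixes}\label{sec:patterns}

In this section $W$ is an irreducible affine Weyl group. Our first lemma produces the factors described in the introduction, one family for each gap.

\begin{lem}\label{lem:factors}
Let $a_1,\ldots,a_n$ be the gaps of $p_v-p_u$, with corresponding simple system $\alpha_1,\ldots,\alpha_n$.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item Let $i_1,\ldots,i_s$ be any list in which each index $i$ appears at most $a_i$ times. Then $u^{-1}v$ has a reduced word that begins with $s$ factors, the $j$th of which translates the current alcove by $\omega_{i_j}$.
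\item We have $\displaystyle|\Conv(u,v)|\ge\prod_i\big(\lfloor a_i\rfloor+1\big)$ and $\displaystyle|\Conv(u,v)|\ge c\prod_i a_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $q_j=p_u+\omega_{i_1}+\cdots+\omega_{i_j}$. Each of these points lies in an alcove. Every simple root is weakly increasing along the sequence $p_u,q_1,\ldots,q_s,p_v$, and so the same is true of every positive root. If we join the alcoves of consecutive points by shortest paths, then the resulting path crosses no wall twice. This proves (a).

By (a), the alcove $u+\sum m_i\omega_i$ lies in $\Conv(u,v)$ for all integers $0\le m_i\le a_i$. These alcoves are distinct, which gives the first bound in (b). For the second, consider the box of points $q=p_u+\sum r_i\omega_i$ with $0\le r_i\le a_i$. Every positive root satisfies $\alpha(p_u)\le\alpha(q)\le\alpha(p_v)$ on this box. By \eqref{eqn:hull}, each alcove meeting the box lies in $\Conv(u,v)$. The box has volume $\prod a_i$, so there are at least $c\prod a_i$ such alcoves.
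\end{proof}

The next lemma gives a matching upper bound. Counting the alcoves of a convex set by its volume is the viewpoint of Lam and Postnikov \cite{LP}.

\begin{lem}\label{lem:cells}
Let $X\subseteq W$ be finite and nonempty, and let $\beta_1,\ldots,\beta_n$ be linearly independent roots. Suppose that $|\beta_j(p_x-p_{x'})|\le b_j$ for all $x,x'\in X$ and all $j$. Then
$$|\Conv(X)|\le c\prod_j\big(\lceil b_j\rceil+1\big).$$
In particular, $|\Conv(u,v)|\le c\prod_i(\lceil a_i\rceil+1)$, where the $a_i$ are the gaps of $p_v-p_u$.
\end{lem}

\begin{proof}
By \eqref{eqn:hull}, the integer $\lfloor\beta_j(p_y)\rfloor$ takes at most $\lceil b_j\rceil+1$ values as $y$ ranges over $\Conv(X)$. Fixing all $n$ of these integers confines the alcove $y$ to a parallelepiped $\{k_j<\beta_j<k_j+1 \text{ for all } j\}$. The $\beta_j$ are integer combinations of simple roots, so this parallelepiped has volume at most $1$. Hence it contains at most $c$ alcoves. For the last statement, take $\beta_j=\alpha_j$.
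\end{proof}

We can now show that decreasing patterns govern the growth of $\pre$ in the affine symmetric group.

\begin{thm}\label{thm:patterns}
Fix $2\le k\le m$. Among the elements $w\in\affS_m$ that avoid $(k+1)\cdots21$ and have length at most $L$, the largest value of $\pre(w)$ is $\Theta(L^{k-1})$ as $L\to\infty$.
\end{thm}

\begin{proof}
Let $w$ be such an element, written as in \eqref{eqn:window}. Suppose that $k$ of the gaps of $\lambda$ are at least $2$. Then there are indices $i_0,\ldots,i_k\in\{1,\ldots,m\}$ with $\lambda_{i_j}\ge\lambda_{i_{j+1}}+2$ for all $j<k$. The positions $i_j+jm$ increase with $j$, while their values
$$w(i_j+jm)=\sigma(i_j)+m(\lambda_{i_j}+j)$$
decrease. This is a forbidden pattern. Therefore at most $k-1$ gaps of $\lambda$ exceed $1$.

We have $p_w-p_e=\sigma\lambda+(\sigma p_e-p_e)$, and each coordinate of $\sigma p_e-p_e$ lies in $(-1,1)$. Thus each gap of $p_w-p_e$ differs from the corresponding gap of $\lambda$ by less than $2$. In particular, all but at most $k-1$ of these gaps are less than $3$. Every gap is less than $L+1$, because at most $L$ walls separate $e$ from $w$. Lemma~\ref{lem:cells} now gives
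$$\pre(w)\le(m-1)!\,4^{m-1}(L+2)^{k-1}.$$

For the lower bound, fix $\mu\in\Z^m$ with sum $0$ and exactly $k$ distinct coordinates. For each positive integer $r$, the translation $t_{r\mu}$ has length $r\,\ell(t_\mu)$, and it avoids the pattern by Example~\ref{ex:translations}. The vector $r\mu$ has $k-1$ gaps of size at least $r$. Hence $\pre(t_{r\mu})\ge(r+1)^{k-1}$ by Lemma~\ref{lem:factors}, and we take $r=\lfloor L/\ell(t_\mu)\rfloor$.
\end{proof}

A $321$-avoiding affine permutation of period $4$ therefore has only linearly many prefixes. On the other hand, the product of two such permutations can contain $4321$ and have cubically many. This is the source of our counterexample.

\begin{thm}\label{thm:counterexample}
Conjecture~\ref{conj:hull} is false. In $\affS_4$, the $321$-avoiding elements
$$x=[29,30,-25,-24]\quad\text{and}\quad y=[57,-54,59,-52]$$
satisfy $\pre(xy)>\pre(x)\pre(y)$.
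\end{thm}

\begin{proof}
We have $x=t_\lambda$ and $y=t_\mu$, where $\lambda=(7,7,-7,-7)$ and $\mu=(14,-14,14,-14)$. Both elements avoid $321$ by Example~\ref{ex:translations}. The gaps of $\lambda$ are $0,14,0$, the gaps of $\mu$ are $0,28,0$, and $c=6$. By Lemma~\ref{lem:cells},
$$\pre(x)\pre(y)\le(6\cdot15)(6\cdot29)=15660.$$
The product $xy$ is the translation by $\lambda+\mu=(21,-7,7,-21)$, whose gaps are $14,14,14$. By Lemma~\ref{lem:factors},
$$\pre(xy)\ge6\cdot14^3=16464.\qedhere$$
\end{proof}

\section{The hull inequality in affine groups}\label{sec:affine}

Theorem~\ref{thm:counterexample} raises the question of how badly the inequality can fail. We answer this for every irreducible affine Weyl group. In type $A$, the relevant information about a vector was the partition of its coordinates into equal values. In general that role is played by a flat.

\begin{defn}
A \emph{flat} is an intersection of kernels of roots, with $V$ itself included. The \emph{join} $F\vee F'$ is the smallest flat containing $F$ and $F'$. Set
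$$\theta(\Phi)=\max\frac{\dim(F\vee F')}{\dim F+\dim F'},$$
where the maximum is over pairs of flats that are not both $\{0\}$.
\end{defn}

A root vanishes on $F\vee F'$ exactly when it vanishes on both $F$ and $F'$. The join can be much larger than the linear span of the two flats.

\begin{ex}\label{ex:type A}
In type $A_{m-1}$, a flat of dimension $a-1$ corresponds to a partition of $\{1,\ldots,m\}$ into $a$ blocks, and the join corresponds to the common refinement. Partitions with $a$ and $b$ blocks have a common refinement with at most $\min\{ab,m\}$ blocks. This number is attained: choose that many cells of an $a\times b$ grid, meeting every row and column, and map $\{1,\ldots,m\}$ onto them. Therefore
$$\theta(A_{m-1})=\max_{\substack{1\le a,b\le m\\ a+b>2}}\frac{\min\{ab,m\}-1}{a+b-2}.$$
Suppose that $m=k^2$, and put $s=a+b$. The ratio is at most $(s^2/4-1)/(s-2)=(s+2)/4$, and it is also at most $(k^2-1)/(s-2)$. One of these two bounds is at most $(k+1)/2$, and $a=b=k$ gives equality. Thus $\theta(A_{k^2-1})=(k+1)/2$.
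\end{ex}

The main result of this section identifies $\theta(\Phi)$ as the best exponent for both forms of the hull inequality.

\begin{thm}\label{thm:exponent}
Let $W$ be the affine Weyl group of $\Phi$, and let $\theta=\theta(\Phi)$.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item There is a constant $K$ such that, for all $u,v,w\in W$,
$$|\Conv(u,v,w)|\le K\big(|\Conv(u,v)|\cdot|\Conv(v,w)|\big)^{\theta}.$$
\item If $0\le\tau<\theta$, then $\pre(xy)/\big(\pre(x)\pre(y)\big)^{\tau}$ is unbounded for $x,y\in W$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (a). Let $h$ be the height of the highest root, and set $\lambda=p_u-p_v$ and $\mu=p_w-p_v$. Let $a_i=\alpha_i(\lambda)$ be the gaps of $\lambda$. For real $r\ge1$, define the flat
$$F_r=\bigcap_{i\,:\,a_i<r}\ker\alpha_i.$$
Its dimension is the number of gaps that are at least $r$. By Lemma~\ref{lem:factors},
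\begin{equation}\label{eqn:integral}
\int_1^\infty\dim F_r\,\frac{dr}{r}=\sum_i\log\max\{1,a_i\}\le\log|\Conv(u,v)|.
\end{equation}
A root $\beta$ that vanishes on $F_r$ is, up to sign, a sum of at most $h$ simple roots having $a_i<r$. Hence $|\beta(\lambda)|<hr$. Define $F'_r$ in the same way from $\mu$, using a simple system suited to $\mu$. The analogous statements hold for $F'_r$, with $\Conv(v,w)$ in \eqref{eqn:integral}.

Put $G_r=F_r\vee F'_r$. These flats shrink as $r$ increases, and they equal $\{0\}$ for large $r$. For a root $\beta$, let $r(\beta)$ be the infimum of those $r\ge1$ for which $\beta$ vanishes on $G_r$. By the previous paragraph,
$$|\beta(\lambda)|\le h\,r(\beta)\quad\text{and}\quad|\beta(\mu)|\le h\,r(\beta).$$

Choose roots $\beta_1,\ldots,\beta_n$ in turn, each minimizing $r(\beta)$ among the roots outside the span of those already chosen. Write $r_j=r(\beta_j)$. Suppose that $r\ge1$ is not one of the finitely many values $r(\beta)$. Then the roots $\beta_j$ with $r_j<r$ form a basis for the span of the roots vanishing on $G_r$. Because $G_r$ is a flat, it follows that exactly $\dim G_r$ of the $r_j$ exceed $r$. Therefore
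\begin{align*}
\log\prod_j r_j=\int_1^\infty\dim G_r\,\frac{dr}{r}
&\le\theta\int_1^\infty(\dim F_r+\dim F'_r)\,\frac{dr}{r}\\
&\le\theta\log\big(|\Conv(u,v)|\cdot|\Conv(v,w)|\big).
\end{align*}
Now apply Lemma~\ref{lem:cells} to $X=\{u,v,w\}$, with $b_j=2hr_j$. Since $\lceil b_j\rceil+1\le4hr_j$, we obtain
$$|\Conv(u,v,w)|\le c(4h)^n\prod_j r_j.$$
This proves (a) with $K=c(4h)^n$.

For (b), fix flats $F$ and $F'$ that attain $\theta$. If a root $\beta$ does not vanish on $F\vee F'$, then $(\lambda,\mu)\mapsto\beta(\lambda+\mu)$ is a nonzero linear functional on $F\times F'$. Flats are spanned by vectors of the coroot lattice. We can therefore choose $\lambda\in F$ and $\mu\in F'$ in that lattice so that none of these finitely many functionals vanishes. The smallest flat containing $\lambda+\mu$ is then $F\vee F'$.

The number of nonzero gaps of a vector equals the dimension of the smallest flat containing it, and the gaps of a lattice vector are integers. Take $x=t_{L\lambda}$ and $y=t_{L\mu}$ for a positive integer $L$. Lemmas~\ref{lem:factors} and~\ref{lem:cells} give
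$$\pre(xy)\ge L^{\dim(F\vee F')}\quad\text{and}\quad\pre(x)\pre(y)=O\big(L^{\dim F+\dim F'}\big).$$
Letting $L$ grow proves (b).
\end{proof}

It remains to decide when this exponent is $1$.

\begin{prop}\label{prop:three halves}
If $n\le2$, then $\theta(\Phi)=1$. If $n\ge3$, then $\theta(\Phi)\ge3/2$.
\end{prop}

\begin{proof}
The ratio defining $\theta(\Phi)$ equals $1$ when one of the flats is $\{0\}$. Otherwise its denominator is at least $2$ and its numerator is at most $n$. This proves the first statement.

Now let $n\ge3$. It suffices to find two one-dimensional flats whose join has dimension at least $3$. Suppose that there are none, so that the plane spanned by any two distinct one-dimensional flats is a flat.

Consider the flat $E$ spanned by $\omega_1,\omega_2,\omega_3$. Because $\Phi$ is irreducible, the highest root has a positive coefficient on every simple root. We may thus rescale $\alpha_1,\alpha_2,\alpha_3$ by positive numbers to get coordinates $z_1,z_2,z_3$ on $E$ in which the highest root restricts to $z_1+z_2+z_3$. The three coordinate axes of $E$ are flats.

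The line $\{z_1=0,\ z_2+z_3=0\}$ in $E$ is a flat. Together with the first axis, it spans the plane $\{z_2+z_3=0\}$, which is therefore a flat. Similarly, $\{z_1+z_3=0\}$ is a flat. These two planes meet in the line through $(1,1,-1)$. That line and the third axis span the plane $\{z_1=z_2\}$, so this plane is a flat as well.

This last plane contains $(1,1,1)$. The coefficients of a root on the simple roots all have the same sign, so a root vanishing at $(1,1,1)$ vanishes on all of $E$. Hence no proper subspace of $E$ containing that point is a flat, which is a contradiction.
\end{proof}

The reduced words of an element of a standard parabolic subgroup use only the generators of that subgroup. Thus $\pre$ is the same whether it is computed in the subgroup or in the whole group, and the failure spreads well beyond affine type.

\begin{cor}\label{cor:failure}
Suppose that a Coxeter group $W$ has an irreducible affine standard parabolic subgroup of rank at least $4$. Then $\pre(xy)/(\pre(x)\pre(y))^{\tau}$ is unbounded on $W$ for every $\tau\in[0,3/2)$. In particular, $W$ does not have the hull property.
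\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:exponent}(b) and Proposition~\ref{prop:three halves} to the subgroup.
\end{proof}

Moreover, Example~\ref{ex:type A} shows that no single exponent repairs the conjecture for all Coxeter groups, even if the constant is allowed to depend on the group.

Combining our results with the known positive cases completes the affine classification.

\begin{cor}\label{cor:classification}
For an irreducible affine Coxeter group, the hull property and the strong hull property are equivalent, and they hold if and only if the rank is at most $3$.
\end{cor}

\begin{proof}
The group of rank $2$ is right-angled, so it has the strong hull property by \cite{GG}. The three groups of rank $3$ have the strong hull property by \cite{liu}. All others fail the hull property by Corollary~\ref{cor:failure}.
\end{proof}

\section{Groups in which the inequality nearly holds}\label{sec:positive}

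The counterexamples above violate the conjecture by an unbounded factor. We now show that such behavior requires affine subgroups, and then we give a bound in type $D$ that does not depend on the rank.

\subsection{Groups without large affine subgroups}\

We first show that a nearly reduced word can be shortened to a reduced one without moving far. Call a wall \emph{elementary} if its half-space not containing $e$ is contained in no other half-space that omits $e$. Brink and Howlett \cite{BH} proved that a Coxeter group of finite rank has only finitely many elementary walls. Let $R$ be the largest length of a reflection in an elementary wall. The following lemma is a form of Noskov's bounded shortening property \cite{noskov}, and we include its short proof.

\begin{lem}\label{lem:shortening}
If $d(u,x)+d(x,v)\le d(u,v)+2k$ for an integer $k\ge0$, then $x$ is within distance $kR$ of $\Conv(u,v)$.
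\end{lem}

\begin{proof}
We induct on $k$, the case $k=0$ being immediate. We may assume that $x\notin\Conv(u,v)$. Then there is a half-space that contains $u$ and $v$ but not $x$, and there are only finitely many of these. Choose one that is maximal under inclusion, and let $t$ be the reflection in its wall. No larger half-space omits $x$, so $x^{-1}tx$ is the reflection in an elementary wall. Hence $d(x,tx)\le R$.

The wall of $t$ separates $x$ from both $u$ and $v$. By the strong exchange property, $d(u,tx)<d(u,x)$ and $d(tx,v)<d(x,v)$. Thus the inductive hypothesis applies to $tx$ with $k-1$ in place of $k$.
\end{proof}

We will also use the following two published results. The \emph{hyperplanes} of a median graph are those of its CAT(0) cube complex.

\begin{prop}\label{prop:cubes}
Let $W$ be a Coxeter group of finite rank.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
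\item \emph{(Niblo and Reeves \cite{NR})} The group $W$ acts on a locally finite median graph $\Gamma$, and it embeds equivariantly in the vertex set of $\Gamma$. The hyperplanes of $\Gamma$ correspond bijectively to the walls of $W$, and they split $W$ into the same half-spaces.
\item \emph{(Caprace and M\"uhlherr \cite{CM})} If $W$ has no irreducible affine standard parabolic subgroup of rank at least $3$, then this action has finitely many orbits of vertices.
\end{enumerate}
\end{prop}

In a median graph, the distance between two vertices is the number of hyperplanes separating them. In particular, the embedding of $W$ is isometric. Any three vertices have a \emph{median}, which lies on the majority side of every hyperplane, and hence on a shortest path between any two of the three.

\begin{thm}\label{thm:coarse}
Suppose that $W$ has no irreducible affine standard parabolic subgroup of rank at least $3$. Then there is a constant $K$ such that, for all $u,v,w\in W$,
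$$|\Conv(u,v,w)|\le K\,|\Conv(u,v)|\cdot|\Conv(v,w)|.$$
\end{thm}

\begin{proof}
Let $I(v,u)$ be the set of vertices of $\Gamma$ that lie on shortest paths from $v$ to $u$. Given $x\in\Conv(u,v,w)$, let $a\in I(v,u)$ be the median of $v,u,x$, and let $b\in I(v,w)$ be the median of $v,w,x$. Every wall separating $v$ from $x$ also separates $v$ from $u$ or from $w$. Therefore a wall separates $v$ from $x$ if and only if it separates $v$ from $a$ or from $b$. The pair $(a,b)$ thus determines $x$, and
$$|\Conv(u,v,w)|\le|I(v,u)|\cdot|I(v,w)|.$$

By Proposition~\ref{prop:cubes}, there is an integer $k$ such that every vertex of $\Gamma$ is within distance $k$ of $W$. There is also a number $N$ that bounds the size of every ball of radius $k(R+1)$ in $\Gamma$. Take $z\in I(v,u)$, and choose $x\in W$ within distance $k$ of $z$. Then $d(u,x)+d(x,v)\le d(u,v)+2k$. By Lemma~\ref{lem:shortening}, the vertex $z$ is within distance $k(R+1)$ of $\Conv(u,v)$. Hence $|I(v,u)|\le N|\Conv(u,v)|$. The same argument applies to $I(v,w)$, and so we may take $K=N^2$.
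\end{proof}

This theorem covers every word-hyperbolic Coxeter group, because such a group contains no copy of $\Z^2$. For right-angled groups, Gaetz and Gao \cite{GG} obtained the inequality with $K=1$.

\subsection{Type $D$}\

Theorem~\ref{thm:coarse} says nothing about a single finite group, but we can ask for a constant that works for a whole family. Gaetz and Gao proved the strong hull property in types $A$ and $B$, and we obtain a bound in type $D$ by comparison with type $B$.

For $z\in\R^n$, write $z_{-i}=-z_i$. We identify the elements of $D_n$ with the chambers cut out by the hyperplanes $z_i=z_j$, for $j\ne\pm i$. Adding the hyperplanes $z_i=0$ splits each of these into two chambers of $B_n$. If $X$ is a set of $B_n$-chambers, then we write $\Conv_B(X)$ for its hull, and $\Conv_D(X)$ for the hull in $D_n$ of the chambers containing its elements.

\begin{lem}\label{lem:B and D}
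For every nonempty set $X$ of $B_n$-chambers,
$$|\Conv_D(X)|\le|\Conv_B(X)|\le2\,|\Conv_D(X)|.$$
\end{lem}

\begin{proof}
Let $Y$ be the set of $B_n$-chambers that satisfy every inequality $z_i>z_j$, with $j\ne\pm i$, that holds throughout $X$. Then $|Y|=2|\Conv_D(X)|$. Let $Z$ be the set of signed indices $i$ such that $z_i>0$ throughout $X$. The hull $\Conv_B(X)$ consists of the chambers in $Y$ on which $z_i>0$ for all $i\in Z$. This gives the second inequality. For the first, it suffices to inject $Y\setminus\Conv_B(X)$ into $\Conv_B(X)$.

Consider a chamber in $Y$ on which $z_i<0$ for some $i\in Z$. For every other $j\in Z$, the inequality $z_j>z_{-i}$ holds throughout $X$, and so it holds on this chamber. Thus $i$ is the only index of $Z$ with a negative coordinate, and it is the index of $Z$ whose coordinate has the least absolute value.

Change the sign of $z_i$. Each defining inequality of $Y$ that involves this coordinate can be written as $z_i>z_j$ or as $z_j>z_i$. Those of the first kind remain true. If $z_j>z_i$ holds throughout $X$, then so does $z_j>z_{-i}$, and hence $z_j>|z_i|$ on our chamber. So the inequalities of the second kind also remain true. The new chamber therefore lies in $\Conv_B(X)$. We can recover $i$ from it as the index of $Z$ with the least coordinate, so this map is injective.
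\end{proof}

\begin{thm}\label{thm:type D}
For every $n$ and all $u,v,w\in D_n$,
$$|\Conv(u,v,w)|\le4\,|\Conv(u,v)|\cdot|\Conv(v,w)|.$$
\end{thm}

\begin{proof}
Choose a $B_n$-chamber inside each of $u$, $v$, and $w$, and denote these by the same letters. Lemma~\ref{lem:B and D} and the strong hull property of $B_n$ \cite{GG} give
\begin{align*}
|\Conv_D(u,v,w)|\le|\Conv_B(u,v,w)|&\le|\Conv_B(u,v)|\cdot|\Conv_B(v,w)|\\
&\le4\,|\Conv_D(u,v)|\cdot|\Conv_D(v,w)|.\qedhere
\end{align*}
\end{proof}

\section{Final remarks}

Conjecture~\ref{conj:hull} is false, and Theorem~\ref{thm:exponent} gives its correct form in irreducible affine type. Two natural restrictions of the conjecture are not decided by our methods.

The first is its restriction to finite groups. Our counterexamples use long translations, which have no finite analogue. We do not know whether the factor $4$ in Theorem~\ref{thm:type D} can be replaced by $1$, and we prove nothing new about the exceptional finite groups.

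The second concerns the inequality up to a constant. It fails when there is an irreducible affine parabolic subgroup of rank at least $4$, by Corollary~\ref{cor:failure}. It holds when there is none of rank at least $3$, by Theorem~\ref{thm:coarse}. This leaves the groups whose largest irreducible affine parabolic subgroups have rank exactly $3$. The inequality holds in those subgroups themselves, and we expect that it holds up to a constant in the ambient groups as well, but we have not proved this.

\end{document}
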